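\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rO}{\mathrm O}
\newcommand{\es}{\emptyset}

\begin{document}

\title[Transversal slices and corank one]{Transversal slices of unipotent orbits\\ by reduction to corank one}
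\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan attached a slice to each unipotent orbit of a possibly disconnected reductive group, using the most elliptic Weyl group class above the orbit under Lusztig's map. We give a short proof of his theorem which needs no computer. The main point is that the difference between the dimension of the slice and the codimension of the orbit is a sum of contributions from Levi subgroups in which the class has corank one. We also show that the transversality assertion must be modified in small characteristic, and we prove a version valid in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\ge0$, with Weyl group $W$. Steinberg \cite{St} used a Coxeter element to build a slice to the regular unipotent orbit. He and Lusztig \cite{HL} replaced it by a minimal length element of any elliptic class, and Sevostyanov \cite{Se1} and Malten \cite{Ma2} built slices from non-elliptic elements. Duan \cite[Theorem 1.2]{Du} obtained a slice for every unipotent orbit $\CO$, also in disconnected groups. It comes from the most elliptic class in the fiber over $\CO$ of Lusztig's map $\Phi$.

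Duan's proof has two long parts. The first is the cross-section property, which he derives from identities in the braid monoid. Nie, Tan and Yu \cite{NTY} have since replaced this by a short argument with a filtration of the unipotent radical. The second is the equality between the dimension of the slice and the codimension of $\CO$. In \cite[\S3.4]{Du} it is proved by inductions with several subcases for the classical groups, and by computer for the exceptional groups. It is not treated in \cite{NTY}. Sevostyanov's analogous formula \cite{Se2} is also checked case by case.

We simplify the second part. The torus fixed by the Weyl group element acts on the centralizer of a point of $\CO$. Decomposing under this action reduces the formula to classes whose fixed space is a line. In the exceptional types this leaves $38$ of the $190$ most elliptic classes, and each is settled by adding at most five integers. In the classical types a single count of pairs of weights suffices.

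So the last step still depends on the classification. We take as known Lusztig's theorems on $\Phi$, which include the dimension formula for elliptic classes, together with the published descriptions of $\Phi$ and of orbit dimensions. No result of \cite{Du} or \cite{NTY} is assumed. For the first part we give a condensed form of the argument of \cite{NTY}; the filtration in \S4.1 and the ideas of \S4.2 and of the tangent space computation in \S4.3 are theirs.

\subsection{Main results}
Let $G$ be the identity component of an affine algebraic group $\tilde G$, and let $D$ be a component whose image in $\tilde G/G$ is unipotent. It determines a coset $W\delta$ acting on a maximal torus $T$ and on the root system $R$. For $x\in W\delta$ and $\alpha\in R$, let $n(\alpha)$ be the largest order of an eigenvalue of $x$ on the span of the roots $x^k\alpha$. Put
\[
d(x)=\dim T^x+\sum_{\alpha\in R}\frac1{n(\alpha)} .
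\]
This depends only on the $W$-conjugacy class of $x$.

\begin{proposition}\label{A}
Let $\CO$ be a unipotent $G$-orbit in $D$, and let $x$ lie in the most elliptic class of $\Phi^{-1}(\CO)$. Then $\codim_D\CO=d(x)$.
\end{proposition}

\begin{theorem}\label{B}
Let $\CO$ be a unipotent $G$-orbit in $D$ and $\CC$ the most elliptic class in $\Phi^{-1}(\CO)$. There is a braid $\tilde b$, projecting to an element $x\in\CC$, whose slice $S=S^D_{Br}(\tilde b)$ has the following properties. Put $N=U_{R^+\setminus R^x}$ and $\ft=\Lie T$.
\begin{enumerate}
\item The map $\Xi\colon N\times S\to SN$, $(y,g)\mapsto ygy^{-1}$, is an isomorphism of varieties.
\item The slice $S$ meets $\CO$, and $\dim S=\codim_D\CO$.
\item The conjugation map $G\times S\to D$ is flat, and $G\times TS\to D$ is smooth. If
\begin{equation}\label{star}
\ft=\Lie(T^x)+(1-x)\ft ,
\end{equation}
then $G\times S\to D$ is smooth, so $S$ is transversal to every $G$-conjugacy class that it meets.
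\end{enumerate}
\end{theorem}

The braid and the slice, defined in \S4.1, are those of \cite{Du}. Condition \eqref{star} holds if $p=0$ or if $p$ does not divide the order of $x$ on $T$.

Our statement differs from \cite[Theorem 1.2]{Du} in one respect: transversality is asserted there without \eqref{star}. The proof in \cite[\S4.3]{Du} uses this decomposition of $\ft$, and the unconditional assertion is false for $\GL_2$ and $\mathrm{PGL}_2$ when $p=2$; see Example \ref{ex}. What holds for every $p$ is the first sentence of (3). It says that $S$ meets each class in the expected dimension, so that $S\cap\CO$ is finite, and that $TS$ is transversal to each class it meets.

\section{Preliminaries}

\subsection{Twisted Weyl groups}
Fix a Borel subgroup $B=TU$ of $G$, with positive roots $R^+$. Then $(N_{\tilde G}(T)\cap D)/T$ is a coset $W\delta$ with $\delta(R^+)=R^+$. An element $x\in W\delta$ acts with finite order on $T$ and on $V=\mathbb RR$. We fix an invariant inner product on $V$ and extend it bilinearly to $V_{\mathbb C}$. We write $\dot x$ for a lift of $x$ to $D$, and $T^x$, $V^x$, $R^x$ for the fixed points. All subgroups are given their reduced structure. The length $l(x)$ is the number of $\alpha>0$ with $x\alpha<0$. The \emph{corank} of $x$ is $\dim V^x$, and $x$ is \emph{elliptic} if this is $0$.

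An \emph{$x$-Levi subgroup} is a Levi subgroup $M\supset T$ whose roots are those orthogonal to some subspace of $V^x$. Then $(M,M\dot x)$ is a pair of the same kind as $(G,D)$, with coset $W_Mx$. Up to conjugacy these are the pairs $(L_J,D_J)$ of \cite[1.4]{L3}. A subscript $M$ indicates objects attached to this pair.

\subsection{Lusztig's map}
Lusztig \cite{L1,L2,L3} defined a surjection $\Phi$ from the $W$-conjugacy classes in $W\delta$ to the unipotent $G$-orbits in $D$. We write $\Phi(x)$ for the image of the class of $x$. Recall that $\codim_D\CO=\dim Z_G(u)$ for $u\in\CO$.

\begin{theorem}[{\cite[1.3, 1.4, 1.14, 1.16]{L3}}]\label{Lu}\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is elliptic and of minimal length in its class, then $\Phi(x)$ meets $B\dot xB$ and has codimension $l(x)+\dim T^x$.
\item[(b)] If $M$ is an $x$-Levi subgroup, then $\Phi_M(x)\subset\Phi(x)$.
\item[(c)] Each fiber of $\Phi$ contains a unique class of smallest corank, called most elliptic.
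\end{enumerate}
\end{theorem}

Part (b) is stated in \cite{L3} for the smallest $x$-Levi subgroup. The general case follows by applying that statement in both $M$ and $G$.

\section{Good position representatives}

\subsection{Good position}
Let $x\in W\delta$. For each $n\ge1$ choose $z_n\in V_{\mathbb C}$ with $xz_n=e^{2\pi i/n}z_n$. Then $(\alpha,z_n)=0$ for $n>n(\alpha)$. The span of the roots $x^k\alpha$ is defined over $\mathbb Q$, so $e^{\pm2\pi i/n(\alpha)}$ occur as eigenvalues on it. For generic $z_n$, therefore, all the numbers
\[
Z(\alpha)=(\alpha,z_{n(\alpha)})
\]
have nonzero real part. They satisfy
\begin{equation}\label{rot}
Z(x^{-1}\alpha)=e^{2\pi i/n(\alpha)}Z(\alpha).
\end{equation}
The roots with $\re Z(\alpha)>0$ form a positive system: they are the roots positive on $\sum_n\varepsilon^{-n}\re z_n$ for small $\varepsilon>0$.

\begin{definition}
We say that $x$ is in \emph{good position} if this positive system is $R^+$ for some such choice of the $z_n$.
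\end{definition}

Every class contains such an element, since $W$ permutes the positive systems transitively. The notion is that of He and Nie \cite[\S5.2]{HN}, with the angles ordered as in \cite[\S3.1]{Du}. If $x$ is in good position, then it is so in each $x$-Levi subgroup $M$, with respect to $B\cap M$: project the $z_n$ to the span of the roots of $M$.

The next lemma is known \cite{HN,Ma1,Du}. We prove (b) by the classical Sturm--Hurwitz argument.

\begin{lemma}\label{length}
Let $x$ be in good position.
\begin{enumerate}
\item[(a)] We have $d(x)=\dim T^x+|R^x|+l(x)$.
\item[(b)] If $x$ is elliptic, it has minimal length in its class. Hence $\codim_D\Phi(x)=d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $n(\alpha)=1$ exactly when $\alpha\in R^x$. If $n=n(\alpha)\ge2$, then by \eqref{rot} the sequence $x^k\alpha$ passes from positive to negative once in every $n$ steps. So an $x$-orbit of size $q$ contributes $q/n$ to $l(x)$.

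(b) Let $v\in V$ be regular, and let $\alpha$ lie in an orbit of size $q$. Suppose that the function $f(k)=(x^k\alpha,v)$ on $\mathbb Z/q$ changes sign $2m$ times, at half-integers $t_1,\dots,t_{2m}$. By (a) it suffices to show that $m\ge q/n(\alpha)$. The function $g(k)=\prod_s\sin(\pi(k-t_s)/q)$ has the same sign changes as $f$, so $\sum_kf(k)g(k)\ne0$. Now $g$ is a combination of the characters $e^{2\pi ijk/q}$ with $|j|\le m$. Since $x$ is elliptic, $f$ is a combination of those with $q/n(\alpha)\le|j|\le q/2$. Orthogonality of characters gives $m\ge q/n(\alpha)$. The last assertion follows from (a) and Theorem \ref{Lu}(a).
\end{proof}

For $\alpha\in R^+\setminus R^x$, let $a(\alpha)$ be the least $k\ge1$ with $x^{-k}\alpha<0$. Put $a(\alpha)=0$ for $\alpha\in R^x$. The following is the convexity property of \cite{NTY}.

\begin{lemma}\label{convex}
Let $x$ be in good position, $\alpha\in R^+\setminus R^x$ and $\beta\in R^+\cup R^x$. If $\gamma=r\alpha+s\beta$ is a root with $r,s>0$, then $\gamma\in R^+\setminus R^x$ and $a(\gamma)\le\max(a(\alpha),a(\beta))$.
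\end{lemma}

\begin{proof}
We may assume that $n=n(\alpha)\ge n(\beta)$, and we have $n\ge2$. Then $(\gamma,z_n)$ is $rZ(\alpha)$ if $n(\beta)<n$, and $rZ(\alpha)+sZ(\beta)$ otherwise. So $n(\gamma)=n$ and $\gamma>0$. Moreover $\arg Z(\gamma)\in(-\frac\pi2,\frac\pi2)$ equals $\arg Z(\alpha)$ in the first case, and lies between $\arg Z(\alpha)$ and $\arg Z(\beta)$ in the second. By \eqref{rot}, on positive roots with this value of $n$, the number $a$ is the least $k$ with $\arg Z+2\pi k/n>\pi/2$. This is a monotone function of $\arg Z$.
\end{proof}

\subsection{Reduction to corank one}
Put $\Delta_G(x)=d(x)-\codim_D\Phi(x)$. Consider the lines $\ell\subset V^x$ spanned by the orthogonal projection of a root. For each of them, let $M_\ell$ be the $x$-Levi subgroup whose roots are those projecting into $\ell$. The element $x$ has corank one in $M_\ell$.

\begin{lemma}\label{add}
For every $x\in W\delta$ we have $\Delta_G(x)=\sum_\ell\Delta_{M_\ell}(x)$. If the class of $x$ is most elliptic for $G$, then it is most elliptic for each $M_\ell$.
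\end{lemma}

\begin{proof}
Let $A=(T^x)^\circ$ and $M=Z_G(A)$. The roots of $M$ are those orthogonal to $V^x$, so $x$ is elliptic in $M$. Every other root belongs to exactly one $M_\ell$. Since $n(\alpha)$ does not depend on the ambient group,
\[
d(x)-d_M(x)=\sum_\ell\bigl(d_{M_\ell}(x)-d_M(x)\bigr).
\]
Take $u\in\Phi_M(x)$. By Theorem \ref{Lu}(b), it lies in $\Phi(x)$ and in each $\Phi_{M_\ell}(x)$. It commutes with $A$, so $A$ acts on $\fz=\Lie Z_G(u)$. The nonzero weights are restrictions of roots, so each belongs to one line $\ell$. Write $M_\ell=Z_G(A_\ell)$ with $A_\ell$ a subtorus of $A$ of codimension one. Then $\fz^{A_\ell}$ is the sum of $\fz^A$ and the weight spaces belonging to $\ell$. Taking fixed points of a torus commutes with taking the Lie algebra \cite[9.2]{Bo}, so $\dim\fz^A=\dim Z_M(u)$ and $\dim\fz^{A_\ell}=\dim Z_{M_\ell}(u)$. Hence
\[
\dim Z_G(u)-\dim Z_M(u)=\sum_\ell\bigl(\dim Z_{M_\ell}(u)-\dim Z_M(u)\bigr).
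\]
Subtract the two identities, and use $\Delta_M(x)=0$ from Lemma \ref{length}(b).

If $x$ is not most elliptic for $M_\ell$, then $\Phi_{M_\ell}(x)=\Phi_{M_\ell}(x')$ for some $x'\in W_{M_\ell}x$ elliptic in $M_\ell$. Then $\Phi(x')=\Phi(x)$ by Theorem \ref{Lu}(b), and $\dim V^{x'}=\dim V^x-1$. So $x$ is not most elliptic for $G$.
\end{proof}

\subsection{Proof of Proposition \ref{A}}
By Lemma \ref{add} we may assume that $x$ has corank one.

Next apply the standard reductions of \cite[1.6--1.12]{L3}. They remove the center, pass to an isogenous group, split a product, and replace $m$ cyclically permuted factors by one factor and $x$ by $x^m$. They are compatible with $\Phi$ and with coranks. They also preserve $\codim_D\CO-\dim T^x$, which is additive in products; see the proof of \cite[1.14]{L3}. The same holds for $\sum1/n(\alpha)$, because the last reduction divides both the number of roots and each $n(\alpha)$ by $m$.

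Elliptic factors are covered by Lemma \ref{length}(b). So we may assume that $G$ is almost simple, and that either $D=G$, or the type is ${}^2A$, ${}^2D$ or ${}^2E_6$ with $p=2$, or it is ${}^3D_4$ with $p=3$.

\medskip
\noindent\emph{Classical types.} When $D=G$, a class which is most elliptic in good characteristic is also most elliptic for $p=2$, and its image has the same codimension \cite[0.4(b), 3.1]{L2}. So we take $p=2$. Types $B$ and $C$ are then related by a bijective isogeny. It remains to treat $\GL_r$, $\Sp_{2r}$, both components of $\rO_{2r}$, and the outer component of $\GL_r.2$.

The element $x$ permutes the set $E=\{e_i\}$ in the first case and $E=\{\pm e_i\}$ in the others. In the last case $-x$ is a permutation of the $e_i$. Outside the first case, call a cycle of $x$ on $E$ \emph{paired} if it differs from its negative. The number $b$ of pairs is $\dim T^x$. Call a length \emph{critical} if it is even, for $\Sp$ and $\rO$, or congruent to $2$ modulo $4$, for $\GL_r.2$. These are the possible lengths of unpaired cycles. Let $c$ be the number of pairs of critical length.

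The orbit $\Phi(x)$ has the following invariants $(\nu,\epsilon)$; see \cite[1.4]{L2} and \cite[\S3, \S5]{L3}. The Jordan type $\nu$ is the list of cycle lengths. For $\GL_r.2$ it is the Jordan type of the square, and the lengths are halved. The function $\epsilon$ is defined on the parts coming from critical lengths. It is $0$ if all cycles of that length are paired, and $1$ otherwise. Let $s$ be the number of parts, $o$ the number of odd parts, $z$ the number of parts with $\epsilon=0$, and $Q=\sum_{i,j}\min(\nu_i,\nu_j)$. The middle column below is the codimension, by \cite[II.6.3]{Sp} and \cite[4.4]{Hes}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 & \codim_D\CO & \sum_\alpha1/n(\alpha)\\ \hline
\GL_r & Q & Q-s\\
\Sp_{2r} & (Q+o)/2+z & Q/2+c\\
\rO_{2r} & (Q+o)/2+z-s & Q/2+c-s\\
\GL_r.2 & (Q-o)/2+z & (Q-s)/2+c
\end{array}
\]

We now derive the right column. If $e\in E$ lies in a cycle of length $m=m(e)$, then $e$ has a nonzero component for the eigenvalue $e^{2\pi i/m}$, and none for eigenvalues of larger order. So $n(e-f)=\max(m(e),m(f))$ for a root $e-f$, unless these components of $e$ and $f$ coincide. That happens only for $f=-x^{m/2}e$, and then $n(e-f)=m/2$. Such roots arise exactly from the pairs of critical length $m$. Each pair gives $m$ of them, and so adds $1$ to the sum. Apart from this correction, we need only
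\[
\sum_{e,f\in E}\frac1{\max(m(e),m(f))}=Q,\qquad\sum_{e\in E}\frac1{m(e)}=s
\]
in the first three cases. For $\GL_r$, omit the terms $e=f$. For $\rO_{2r}$, omit the terms $e=\pm f$ and divide by two. For $\Sp_{2r}$, the roots $2e$ add $s$ to this. For $\GL_r.2$, the two sums taken over $\{e_i\}$ are $Q/2$ and $s/2$, and we omit the terms $e=f$.

For $\GL_r$ we have $\dim T^x=s$, and we are done. In the other cases, paired and unpaired cycles of the same length cannot both occur. Otherwise we could replace a pair by two unpaired cycles, keeping $(\nu,\epsilon)$ and lowering the corank. Hence $z=2c$. Moreover $2(b-c)$ equals $o$ for $\Sp$ and $\rO$, and $s-o$ for $\GL_r.2$. Adding $b$ to the right column therefore gives the middle one.

\medskip
\noindent\emph{Exceptional types.} The table below lists the most elliptic classes of corank one, in all characteristics, from \cite[2.2--2.6]{L2} and \cite[2.3, 2.4]{L3}. There are none in type ${}^3D_4$. Classes carry Carter's labels \cite{Ca}, and in type ${}^2E_6$ we use $W\delta=-W$. Orbits and their codimensions are as in \cite[Ch.~22]{LS}, and as in \cite{Sp,L3} for ${}^2E_6$. The orbits $E_6(a_3)$, $E_7(a_4)$, $E_7(a_3)$ below are called $(A_5+A_1)'$, $D_6(a_1)+A_1$, $D_6+A_1$ in \cite{L2}.

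Let $n_1>n_2>\dots>n_k$ be the values of $n(\alpha)$ other than $1$. Put $R_0=R$ and $R_j=\{\alpha: n(\alpha)<n_j\}$. Then
\[
d(x)=1+\sum_{j=1}^k\frac{|R_{j-1}|-|R_j|}{n_j}+|R_k| .
\]
Here $R_j$ is the set of roots of $R_{j-1}$ orthogonal to $K_{n_j}$, where $K_n$ is the kernel of the $n$-th cyclotomic polynomial evaluated at $x$. With three exceptions, the spaces $K_n$ that we need for $n\ge3$ are spanned by root subsystems visible in the label, so $R_j$ is an ordinary orthogonal complement.
\begin{itemize}
\item A factor $A_{n-1}$ with $n$ prime contributes its own span to $K_n$.
\item A factor $D_m(a_j)$ is a product of negative cycles of lengths $m-j-1$ and $j+1$. This includes $D_m=D_m(a_0)$ and $A_3=D_3$. A negative cycle of length $t=2,3,4,5$ contributes $2A_1$, $A_2$, $D_4$, $A_4$ respectively to $K_{2t}$. In $F_4$, the space $K_4$ is spanned by a $B_2$.
\item For $E_6(a_1)$, the space $K_9$ is spanned by $E_6$. The classes $E_6$ and $E_6(a_2)$ contain a Coxeter element of $W(F_4)=N_{W(E_6)}(D_4)$ and its square, so $K_{12}$ and $K_6$ respectively are spanned by $D_4$. In $W(E_7)$ we have $E_7(a_1)=-A_6$ and $E_7(a_3)=-(A_4+A_2)$.
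\end{itemize}
The last term $R_k=R^x$ is $A_1$ or $\es$, according as the line $V^x$ contains a root or not.

The three exceptions are permutations of the coordinates of $\mathbb R^8$. Realize $E_7$ as the vectors $e_i-e_j$ and $\frac12(\pm1,\dots,\pm1)$ with four minus signs. Then $(A_5+A_1)''$ is $(123456)(78)$. Its $R_1$ consists of $\pm(e_7-e_8)$ and the vectors whose plus signs are at $\{1,3,5,j\}$, $\{2,4,6,j\}$ with $j=7,8$, or at $\{i,i+3,7,8\}$ or its complement. The first six of these form $R_2$. In $E_8$, the cycle $(12\dots8)$ is $A_7'$ if the half-integral roots have an even number of minus signs, and $A_7''$ if they have an odd number. In both cases $R_1$ consists of the roots whose coordinates have period $4$, and the later terms are found in the same way.

{\small
\begin{longtable}{lllcll}
 & class & orbit & codim & $n_j\colon R_j$ & $d(x)$\\ \hline
\endhead
$G_2$ & $A_1$, \ $\tilde A_1$ & $A_1$, \ $(\tilde A_1)_3$ & 8 & $2\colon A_1$ & $1+5+2$\\ \hline
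$F_4$ & $A_2{+}\tilde A_1$, \ $\tilde A_2{+}A_1$ & $A_2{+}\tilde A_1$, \ $(\tilde A_2{+}A_1)_2$ & 18 & $3\colon A_2,\ 2\colon\es$ & $1+14+3$\\
 & $A_3$, \ $B_2{+}A_1$ & $B_2$, \ $(C_3(a_1))_2$ & 16 & $4\colon B_2,\ 2\colon A_1$ & $1+10+3+2$\\ \hline
$E_6$ & $A_3{+}2A_1$ & $A_3{+}A_1$ & 22 & $4\colon A_3,\ 2\colon\es$ & $1+15+6$\\
 & $A_4{+}A_1$ & $A_4{+}A_1$ & 16 & $5\colon A_1,\ 2\colon\es$ & $1+14+1$\\
 & $D_5(a_1)$ & $D_5(a_1)$ & 14 & $6\colon2A_2,\ 4\colon\es$ & $1+10+3$\\
 & $D_5$ & $D_5$ & 10 & $8\colon\es$ & $1+9$\\ \hline
${}^2E_6$ & $-A_3$ & & 22 & $4\colon A_3,\ 2\colon\es$ & $1+15+6$\\
 & $-(A_4{+}A_1)$ & & 10 & $10\colon A_1$ & $1+7+2$\\
 & $-D_5$ & & 10 & $8\colon\es$ & $1+9$\\ \hline
$E_7$ & $3A_2$ & $2A_2{+}A_1$ & 43 & $3\colon\es$ & $1+42$\\
 & $A_3{+}3A_1$ & $A_3{+}2A_1$ & 39 & $4\colon D_4{+}A_1,\ 2\colon\es$ & $1+25+13$\\
 & $D_4(a_1){+}2A_1$ & $A_3{+}A_2$ & 35 & $4\colon3A_1,\ 2\colon A_1$ & $1+30+2+2$\\
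 & $A_4{+}A_2$ & $A_4{+}A_2$ & 27 & $5\colon A_2,\ 3\colon\es$ & $1+24+2$\\
 & $(A_5{+}A_1)''$ & $A_5'$ & 25 & $6\colon A_2{+}3A_1,\ 3\colon A_2,\ 2\colon\es$ & $1+19+2+3$\\
 & $D_5(a_1){+}A_1$ & $D_5(a_1){+}A_1$ & 25 & $6\colon A_5,\ 4\colon A_1,\ 2\colon\es$ & $1+16+7+1$\\
 & $E_6(a_2)$ & $E_6(a_3)$ & 23 & $6\colon3A_1,\ 3\colon\es$ & $1+20+2$\\
 & $A_6$ & $A_6$ & 19 & $7\colon\es$ & $1+18$\\
 & $D_5{+}A_1$ & $D_5{+}A_1$ & 19 & $8\colon3A_1,\ 2\colon\es$ & $1+15+3$\\
 & $D_6(a_1)$ & $D_6(a_1)$ & 19 & $8\colon3A_1,\ 4\colon A_1$ & $1+15+1+2$\\
 & $E_6(a_1)$ & $E_6(a_1)$ & 15 & $9\colon\es$ & $1+14$\\
 & $E_6$ & $E_6$ & 13 & $12\colon3A_1,\ 3\colon\es$ & $1+10+2$\\ \hline
$E_8$ & $A_3{+}4A_1$ & $A_3{+}2A_1$ & 76 & $4\colon D_6,\ 2\colon\es$ & $1+45+30$\\
 & $A_4{+}A_2{+}A_1$ & $A_4{+}A_2{+}A_1$ & 52 & $5\colon A_4,\ 3\colon A_1,\ 2\colon\es$ & $1+44+6+1$\\
 & $D_4{+}A_3$ & $D_4{+}A_2$ & 50 & $6\colon E_6,\ 4\colon A_3,\ 2\colon\es$ & $1+28+15+6$\\
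 & $D_5{+}2A_1$ & $D_5{+}A_1$ & 40 & $8\colon D_4,\ 2\colon\es$ & $1+27+12$\\
 & $A_6{+}A_1$ & $A_6{+}A_1$ & 36 & $7\colon A_1,\ 2\colon\es$ & $1+34+1$\\
 & $A_7'$ & $E_7(a_4)$ & 36 & $8\colon D_4,\ 4\colon2A_1,\ 2\colon A_1$ & $1+27+5+1+2$\\
 & $D_5{+}A_2$ & $(D_5{+}A_2)_2$ & 36 & $8\colon D_4,\ 3\colon\es$ & $1+27+8$\\
 & $D_7(a_2)$ & $D_7(a_2)$ & 32 & $8\colon D_4,\ 6\colon\es$ & $1+27+4$\\
 & $A_7''$ & $(A_7)_3$ & 32 & $8\colon4A_1,\ 4\colon\es$ & $1+29+2$\\
 & $E_6(a_1){+}A_1$ & $E_6(a_1){+}A_1$ & 30 & $9\colon A_2,\ 2\colon\es$ & $1+26+3$\\
 & $E_7(a_3)$ & $E_7(a_3)$ & 28 & $10\colon A_4,\ 6\colon A_1$ & $1+22+3+2$\\
 & $D_7(a_1)$ & $(D_7(a_1))_2$ & 28 & $10\colon A_4,\ 4\colon\es$ & $1+22+5$\\
 & $E_7(a_1)$ & $E_7(a_1)$ & 20 & $14\colon A_1$ & $1+17+2$\\ \hline
\end{longtable}}

An orbit written $(\cdot)_2$ or $(\cdot)_3$ exists only for that value of $p$. In every row, $d(x)$ equals the codimension. \qed

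\section{Transversal slices from good representatives}

In this section $x=w\delta$ is any element in good position. That its class is most elliptic is used only in the last line of the proof of Theorem \ref{B}.

\subsection{Slices for braids}
Let $L\supset T$ be the Levi subgroup with root system $R^x$. It is normalized by $\dot x$. Let $N_k$ be the product of the root subgroups $U_\alpha$ with $1\le a(\alpha)\le k$. By Lemma \ref{convex} and the commutator relations, $N_k$ is a closed subgroup normalized by $L$, and the product may be taken in any order. We obtain a filtration
\[
1=N_0\subset N_1\subset\dots\subset N_K=N=U_{R^+\setminus R^x},\qquad N_1=U\cap\dot xU^-\dot x^{-1}.
\]
In particular $LN$ is a standard parabolic subgroup. Let $N^-$ be the unipotent radical of its opposite, let $U_L^{\pm}=L\cap U^{\pm}$, and let $w'$ be the longest element of $W_L$.

\begin{definition}[{\cite[\S4.1]{Du}}]
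The braid of $x$ is $\tilde b=\underline{w'}\cdot\underline{w'w}\,\delta$, where underlining denotes the canonical lift from $W$ to the braid monoid. It projects to $x$. Its slice, for a given lift $\dot x$, is
\[
S=S^D_{Br}(\tilde b)=N_1H,\qquad H=T^xU_L^+U_L^-\dot x .
\]
\end{definition}

Since $\dot x^{-1}N_1\dot x\subset N^-$, the open cell $N^-LN$ shows that multiplication gives an isomorphism
\begin{equation}\label{cell}
N_1\times H\times N\xrightarrow{\ \sim\ }SN
\end{equation}
onto a locally closed subvariety of $D$. By Lemma \ref{length}(a), $\dim S=d(x)$.

Let $h\in L\dot x$ and $k\ge1$. Then $h^{-1}N_kh=\dot x^{-1}N_k\dot x$ is the product of the $U_{x^{-1}\alpha}$ with $1\le a(\alpha)\le k$. The factors with $a(\alpha)=1$ make up $h^{-1}N_1h$. For the others, $x^{-1}\alpha>0$ and $a(x^{-1}\alpha)=a(\alpha)-1$. Writing $\fn_k=\Lie N_k$, we get
\begin{equation}\label{key}
N_kh\subset N_1hN_{k-1},\qquad\fn_k\subset\fn_1+\Ad(h)\fn_{k-1}.
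\end{equation}

\subsection{Cross-section property}
\begin{proof}[Proof of Theorem \ref{B}(1)]
By \eqref{key} we have $SN=NHN$, so $SN$ is stable under conjugation by $N$. Let $\rho\colon SN\to N$ be the third coordinate in \eqref{cell}, and put $\tau(g)=\rho(g)\,g\,\rho(g)^{-1}$. If $g=vhy$ with $v\in N_1$, $h\in H$ and $y\in N_k$, $k\ge1$, then $\tau(g)=yvh\in N_kh$. So $\rho(\tau g)\in N_{k-1}$ by \eqref{key}. Hence $\tau^K$ maps $SN$ into $S$, and the morphism
\[
g\longmapsto\Bigl(\bigl(\rho(\tau^{K-1}g)\cdots\rho(\tau g)\rho(g)\bigr)^{-1},\ \tau^Kg\Bigr)
\]
is a right inverse of $\Xi$.

It remains to see that $\Xi$ is injective. Suppose that $yg=g'y$ with $g,g'\in S$ and $y\in N_k$, $k\ge1$. Then $yg\in N_kH$, so $y=\rho(g'y)=\rho(yg)\in N_{k-1}$ by \eqref{key}. By descending induction, $y=1$.
\end{proof}

\subsection{Transversality}
\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $g=vh$ with $v\in N_1$ and $h\in L\dot x$, and put $J=\fn_1+(1-\Ad g)\fg$, where $\fg=\Lie G$. The space $J$ is stable under $\Ad(g)^{\pm1}$. Applying $\Ad(v)$ to \eqref{key} gives $\fn_k\subset\fn_1+\Ad(g)\fn_{k-1}$. By induction, $J\supset\Lie N$.

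The vectors $-\bar z_n$ show that $x^{-1}$ is in good position with respect to $-R^+$. The first step of its filtration is $N_1^-=g^{-1}N_1g$. We have $g^{-1}\in N_1^-L\dot x^{-1}$ and $J=\Lie N_1^-+(1-\Ad g^{-1})\fg$. So the same argument gives $J\supset\Lie N^-$.

Identify the tangent space $T_gD$ with $\fg$ by right translation. The variety $TS$ is open in the coset $N_1L\dot x$. So the differential of $G\times TS\to D$ at $(1,g)$ has image $J+\Lie L=\fg$, and by equivariance this map is smooth.

The coroots of $L$ take values in $T^x$. Hence $S$ is open in $F\dot x$, where $F$ is the group $N_1T^x[L,L]$. For $g\in S$, the differential of $G\times S\to D$ at $(1,g)$ has image $J+\Lie F$. This contains $\Lie T^x$ and every root space. Since $T$ normalizes $F$, we have $\Ad(g)X\equiv x(X)$ modulo $\Lie F$ for $X\in\ft$. So the image also contains $(1-x)\ft$, and it is all of $\fg$ under \eqref{star}.

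For flatness, write $S=\Omega\,T^x\dot x$ and $TS=\Omega\,T\dot x$ with $\Omega=N_1U_L^+U_L^-$. Conjugation $T\times S\to TS$ is given by
\[
(t,\ \omega\,t'\dot x)\longmapsto(t\omega t^{-1})\,\bigl(t'\,t\,x(t)^{-1}\bigr)\,\dot x .
\]
The homomorphism $T\times T^x\to T$, $(t,t')\mapsto t'\,t\,x(t)^{-1}$, is surjective because $x$ has finite order, so it is flat. Thus $T\times S\to TS$ is flat, and so is the composite $G\times T\times S\to G\times TS\to D$. This composite factors through the faithfully flat map $G\times T\times S\to G\times S$, $(g,t,s)\mapsto(gt,s)$. Hence $G\times S\to D$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Take $x\in\CC$ in good position, and let $M=Z_G((T^x)^\circ)$. In $M$ the element $x$ is elliptic and in good position, so it has minimal length by Lemma \ref{length}(b). By Theorem \ref{Lu}(a),(b), the orbit $\CO$ meets $(B\cap M)\dot x(B\cap M)$, and hence meets $(B\cap M)\dot x$. So it meets $(U\cap M)\dot x$ for a suitable lift $\dot x$, which we use to define $S$. No root of $M$ is fixed by $x$, so $(U\cap M)\dot x\subset N\dot x\subset SN$. By part (1), $\CO$ meets $S$. Finally, $\dim S=d(x)=\codim_D\CO$ by Proposition \ref{A}.
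\end{proof}

We end by showing that some hypothesis such as \eqref{star} is needed.

\begin{example}\label{ex}
Let $p=2$, let $D=G$, and let $\CO$ be the regular unipotent orbit in $\GL_2$ or $\mathrm{PGL}_2$. Then $x$ is the reflection and $N=U$.

(1) For $\GL_2$, the group $T^x$ consists of the scalars $t$, and $S=T^xU\dot x$. On $S$ the determinant is a constant multiple of $t^2$, so its differential vanishes there. On $G$ the determinant is a class function with nowhere vanishing differential. So $S$ is transversal to no class that it meets, not even to $\CO$.

(2) For $\mathrm{PGL}_2$, no other choice of slice in $B\dot xB$ repairs the statement. If a curve $S\subset B\dot xB$ satisfies Theorem \ref{B}(1), then $SU$ is a finite union of double cosets $U\dot xU$. On each of these, the class function $f=\tr^2/\det$ is a nonconstant square, so $df$ vanishes along $S$. But $df\ne0$ on $G$ wherever $f\ne0$. So $S$ is tangent to the semisimple classes that it meets.
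\end{example}

\end{document}
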